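# Estimation Error Is Prediction Error: A Short Proof of Last-Iterate Convergence in Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Last-iterate convergence asks that the strategies learners actually play approach an equilibrium. Cai, Luo, Wei, and Zheng obtained it in zero-sum polymatrix games by having each player play the running average of an internal copy of Optimistic Multiplicative Weights Update. With at most $d$ actions per player, they proved rates of $O(\log d/T)$ under gradient feedback and $\tilde O(d^{1/5}T^{-1/5})$ under bandit feedback. Almost all of the work lies in the second result. We give a short, self-contained proof of it, for the same algorithm and parameters and with a smaller failure probability. The point is that the algorithm's sampling errors do not accumulate: it is an optimistic learner on *noise-free* utilities whose *predictions* are noisy. Both rates then follow by substitution into one elementary inequality. As a by-product, shorter epochs improve the bandit rate to $\tilde O(d^{1/4}T^{-1/4})$.

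## 1 Introduction

When no-regret learners meet in a zero-sum game, their average strategies approach a Nash equilibrium [FS99], while their current strategies may cycle [MPP18]. One would like a guarantee for the current strategies that holds in every round. One would also like the dynamics to be *uncoupled*, with each player using only her own feedback.

Cai, Luo, Wei, and Zheng [CLWZ25] achieve both with a reduction called A2L. A player plays the average of the proposals of an internal learner, and recovers that learner's feedback by taking differences. With exact feedback, the reduction is immediate from linearity. Their main technical theorem [CLWZ25, Theorem 4] concerns bandit feedback, where the differences are taken between noisy estimates.

Their proof bounds regret against the estimated utilities and then converts it into regret against the true ones. The conversion creates terms that are linear in the noise and too large to bound one at a time. These are summed by parts and balanced against the negative terms of the regret bound. Further steps account for exploration, for a burn-in period in the concentration bound, and for two epoch schedules.

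**Our contribution.** We prove the same theorem with no conversion. Because the estimated utilities are differences, their sum collapses, and the internal learner's next proposal depends only on the last two estimates. We can therefore regard its cumulative utility as exact and charge all the noise to its prediction of the next utility. An optimistic learner pays only the square of its prediction error, which is precisely the bound required.

We also build exploration into the cumulative utility, so that we bound the gap of the played profile directly. A single binomial calculation controls the estimates from the first epoch on. The only outside results we use are the inequalities of Pinsker and Hoeffding.

The bandit theorem is Theorem 3. For completeness we also prove the reduction (Theorem 1) and the gradient-feedback rate (Theorem 2, with a small first-round correction explained there). Theorem 4 gives the faster bandit rate and is not needed for the rest.

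### 1.1 Related Works

**Optimistic Learning.** Lemma 1 is the known regret bound for optimistic follow-the-regularized-leader with arbitrary predictions [RS13, SALS15], written in terms of cumulative utilities and proved here in full. Cancelling its variation terms by a Lipschitz bound is also from those works. Errors that telescope in a cumulative gradient appear in analyses of error feedback as well; see [GRRS25].

**Playing the Average.** Cutkosky [Cut19] used the running average as the query point in convex optimization. The reduction and algorithms below are from [CLWZ25], as is the discovery that the noise enters only to second order. What is new here is the route to that fact. Maiti et al. [MZJ+26] adapt A2L to two-player games on convex sets, under a different feedback model. They too bound regret against estimated utilities and then correct it.

**Last-Iterate Convergence with Bandit Feedback.** For two players, [CLWZ23] proved a high-probability rate of $\tilde O(T^{-1/8})$. Fiegel et al. established an $\Omega(T^{-1/4})$ lower bound [FMK+25] and matched it with a log-barrier method [FMK+26]. They note that their proof is long and ask for a simpler one. Zhang [Zha26] obtains the same exponent in Markov games. These results concern other algorithms and two players, so they do not contain Theorem 3.

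## 2 Preliminaries

**Notations.** There are $n\ge2$ players, and player $i$ has $d_i$ actions. Put $d=\max_i d_i\ge2$, $D=\sum_i\log d_i$, and $\mathcal X=\prod_i\Delta^{d_i}$. For a vector $v=(v_1,\dots,v_n)$ with one block per player, let
$$\|v\|^2=\sum_i\|v_i\|_1^2,\qquad \|v\|_*^2=\sum_i\|v_i\|_\infty^2 .$$
Then $\langle v,v'\rangle\le\|v\|\,\|v'\|_*$ and $\|v\|_*^2\le n\|v\|_\infty^2$. The blockwise softmax $\sigma(v)\in\mathcal X$ is defined by $\sigma(v)_i[a]\propto e^{v_i[a]}$.

### 2.1 Games

A game has *linear utilities* if its strategy sets are convex and $u_i(x)=\langle x_i,F_i(x)\rangle$, where the utility vector $F_i(x)$ is a linear function of $x_{-i}$. Write $F=(F_1,\dots,F_n)$.

A *zero-sum polymatrix game* is such a game on $\mathcal X$, with $F_i(x)=\sum_{j\ne i}A_{ij}x_j$ and $\langle x,F(x)\rangle=0$ for all $x\in\mathcal X$. We assume that utilities lie in $[-1,1]$, so $\|F(x)\|_\infty\le1$. This covers constant-sum games with utilities in $[0,1]$, since subtracting a constant changes neither the dynamics nor the gaps.

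The *total gap* adds up the players' gains from best responding. By the zero-sum property it equals
$$\mathrm{TGap}(x)=\max_{y\in\mathcal X}\langle y,F(x)\rangle. \tag{1}$$
A profile with total gap at most $\varepsilon$ is an $\varepsilon$-approximate Nash equilibrium.

Changing one opponent's strategy at a time gives $\|F_i(x)-F_i(x')\|_\infty\le\sum_{j\ne i}\|x_j-x_j'\|_1$. By Cauchy–Schwarz,
$$\|F(x)-F(x')\|_*\le(n-1)\|x-x'\|. \tag{2}$$

### 2.2 Online Learning

Given utility vectors $u^1,u^2,\dots$, Optimistic Multiplicative Weights Update (OMWU) with step size $\eta>0$ proposes $x^t=\sigma(\eta z^t)$. Its *scores* are
$$z^1=0,\qquad z^{t+1}=\sum_{s\le t}u^s+u^t .$$
The following inequality holds for any scores, and lets us choose which cumulative utility $G^t$ they are meant to predict. Its proof is in Appendix A.

**Lemma 1.** *Let $z^1=0,z^2,\dots$ and $G^0=0,G^1,\dots$ be arbitrary vectors. Let $x^t=\sigma(\eta z^t)$ and $x^0=x^1$. For all $T\ge1$ and $y\in\mathcal X$,*
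$$\langle y,G^T\rangle\le\frac D\eta+\sum_{t=1}^T\Big(\langle x^t,G^t-G^{t-1}\rangle+\eta\|G^t-z^t\|_*^2-\frac1{4\eta}\|x^t-x^{t-1}\|^2\Big).$$

## 3 The Reduction

In A2L($\mathcal R_i$), player $i$ takes a proposal $x_i^t$ from an online learner $\mathcal R_i$ and plays $\bar x_i^t=\frac1t\sum_{s\le t}x_i^s$. She observes $\bar u_i^t=F_i(\bar x^t)$ and forwards $t\bar u_i^t-(t-1)\bar u_i^{t-1}$ to $\mathcal R_i$, with $\bar u_i^0=0$.

**Theorem 1** ([CLWZ25, Theorem 2]). *In a game with linear utilities, if every player runs A2L($\mathcal R_i$), then $\bar x^t$ is the average of the first $t$ profiles that the learners $\mathcal R_i$ would generate by playing the game directly.*

*Proof.* By linearity, $t\bar u^t=\sum_{s\le t}F(x^s)$, so the forwarded vector is $F(x^t)$. This is the feedback of direct play. By induction, the proposals are those of direct play. ∎

## 4 Zero-Sum Games with Gradient Feedback

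**Theorem 2** (cf. [CLWZ25, Theorem 3]). *If all players of a zero-sum polymatrix game run A2L(OMWU) with $\eta\le\frac1{2(n-1)}$, then for every $T\ge1$,*
$$\mathrm{TGap}(\bar x^T)\le\frac{D+n\eta^2}{\eta T}.$$

*Proof.* Apply Lemma 1 with $G^t=tF(\bar x^t)=\sum_{s\le t}F(x^s)$. By (1), the maximum of the left side over $y$ is $T\cdot\mathrm{TGap}(\bar x^T)$. The inner products $\langle x^t,F(x^t)\rangle$ vanish. For $t\ge2$ we have $G^t-z^t=F(x^t)-F(x^{t-1})$, so the $t$-th summand is nonpositive by (2). The first summand is $\eta\|F(x^1)\|_*^2\le n\eta$. ∎

Summing over rounds bounds each player's dynamic regret by $O(D\log(eT)/\eta)$.

**The First Round.** The term $n\eta^2\le\frac12$ is absent from the statement in [CLWZ25]. Their proof applies the Lipschitz bound also at $t=1$, where the convention $u^0=0$ need not correspond to any profile. With utilities in $[-1,1]$, some correction is necessary. Take $n=2$, $(d_1,d_2)=(2,1)$, payoffs $\pm1$ for the two actions of player 1, and $\eta=\frac12$. For $T\ge7$,
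$$\eta T\cdot\mathrm{TGap}(\bar x^T)=\tfrac12+\sum_{t=2}^T\frac1{1+e^t}>0.694>\log2=D.$$

## 5 Zero-Sum Games with Bandit Feedback

In each round, the players now draw actions independently from their mixed strategies. Each sees only her own action and realized utility.

**Algorithm Design.** We analyze A2L-OMWU-Bandit [CLWZ25, Algorithm 2]. It starts from the uniform profile $x^1$ and $\hat U^0=0$. In epoch $t=1,2,\dots$, each player performs her own block of the following steps.

1. Play $p^t=(1-\frac1t)\bar x^t+\frac1tx^1$ for $B_t$ rounds, where $\bar x^t=\frac1t\sum_{s\le t}x^s$.
2. Let $\hat U_i^t[a]$ be the average utility that player $i$ received from action $a$ in this epoch. If $a$ was never drawn, use any value in $[-1,1]$.
3. Forward $\hat u^t=t\hat U^t-(t-1)\hat U^{t-1}$ to OMWU, which returns $x^{t+1}$.

**Estimation.** Fix $\delta\in(0,1)$ and put $\ell_t=\log(4t^2/\delta)$. The next lemma, proved in Appendix B, holds for any fixed epoch lengths.

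**Lemma 2.** *With probability at least $1-nd\delta$, for all epochs $t$, players $i$, and actions $a$,*
$$\big(\hat U_i^t[a]-F_i(p^t)[a]\big)^2\le\frac{5\ell_t}{B_t\,p_i^t[a]} .$$

**Last-Iterate Convergence Rate.** One statement covers both epoch schedules of [CLWZ25].

**Theorem 3.** *Suppose all players of a zero-sum polymatrix game run A2L-OMWU-Bandit with $\eta\le\frac1{6n}$ and $B_t=bt^4$, for an integer $1\le b\le d$. With probability at least $1-nd\delta$, for every $k\ge1$, the profile played in round $k$ has total gap at most*
$$\beta_k=n\Big(\frac bk\Big)^{1/5}\left(\frac{\log d}\eta+\Big(2+\frac{640\,\eta\,d\,\ell_k}{b}\Big)\log(ek)\right).$$
*In particular,*
$$\beta_k=O\Big(\frac{n\log^2(dk/\delta)}{\eta}\,d^{1/5}k^{-1/5}\Big)\ \text{ if }b=d,\qquad \beta_k=O\Big(\frac{n\log^2(dk/\delta)}{\eta}\,d\,k^{-1/5}\Big)\ \text{ if }b=1.$$

These are the two bounds of [CLWZ25, Theorem 4], where the failure probability is $O(nd^3\delta)$.

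*Proof.* We apply Lemma 1 to the noise-free vectors $G^t=tF(p^t)$. Let $\xi^t=t\hat U^t-G^t$ be the noise, with $G^0=\xi^0=0$. Since $\sum_{s\le t}\hat u^s=t\hat U^t$, the scores are
$$z^{t+1}=2(G^t+\xi^t)-(G^{t-1}+\xi^{t-1}). \tag{3}$$

We first compute the increments of $G^t$. From $tp^t=\sum_{s\le t}x^s-\bar x^t+x^1$, and with $\bar x^0=x^1$, we get
$$tp^t-(t-1)p^{t-1}=x^t+\tfrac1t(\bar x^{t-1}-x^t)=:w^t.$$
Applying $F$ gives
$$G^t-G^{t-1}=F(x^t)+r^t,\qquad \|r^t\|_\infty\le 2/t. \tag{4}$$
By (3) and (4), the prediction error is
$$G^t-z^t=F(x^t)-F(x^{t-1})+e^t, \tag{5}$$
where $e^1=F(x^1)$ and $e^t=r^t-r^{t-1}-2\xi^{t-1}+\xi^{t-2}$ for $t\ge2$.

Now work on the event of Lemma 2. Fix an epoch $T$ and let $M=\sqrt{5d\ell_T/b}\ge2$. Every entry of $p^t$ is at least $1/(dt)$, so $\|\xi^t\|_\infty\le M/\sqrt t$ for $1\le t\le T$. Hence, for these $t$,
$$\|e^t\|_\infty\le\frac6t+\frac{(2\sqrt2+\sqrt3)M}{\sqrt t}\le\frac{8M}{\sqrt t}.$$

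By (4) and the zero-sum property, $\langle x^t,G^t-G^{t-1}\rangle=\langle x^t,r^t\rangle\le2n/t$. By (5) and (2),
$$\eta\|G^t-z^t\|_*^2\le2\eta(n-1)^2\|x^t-x^{t-1}\|^2+\frac{128\,n\eta M^2}{t}.$$
Since $2\eta(n-1)^2\le\frac1{4\eta}$, the negative term in Lemma 1 absorbs the first term on the right. So Lemma 1 and (1) give
$$T\cdot\mathrm{TGap}(p^T)\le\frac D\eta+n\,(2+128\eta M^2)\sum_{t=1}^T\frac1t .$$
Finally, $D\le n\log d$, the sum is at most $\log(eT)$, and a round $k$ in epoch $T$ satisfies $T\le k\le bT^5$. ∎

**Discussion.** The proof shows that the noise matters only through its effect on the current proposal. A rarely proposed action can therefore tolerate a poor estimate. Weighting each action's error by its probability saves a factor of $t$ in the epoch length, as we show in Appendix C.

**Theorem 4.** *In the setting of Theorem 3, take instead $B_t=\lceil5d\,t^3\ell_t\rceil$. With probability at least $1-nd\delta$, for every $k\ge1$, the profile played in round $k$ has total gap*
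$$O\left(n\Big(\frac{\log d}\eta+\log k\Big)\Big(\frac{d\,\ell_k}{k}\Big)^{1/4}\right).$$

This schedule uses knowledge of $d$ and $\delta$. The exponent of $k$ is that of the lower bound in [FMK+25]. The main theorems of [FMK+26, Zha26] attain it for two players, with bounds at least linear in the number of actions.

## 6 Conclusion

Under A2L, each new estimate replaces the whole cumulative utility, so sampling noise affects only the learner's predictions. With this observation, the bandit theorem of [CLWZ25] follows from the same inequality as their gradient theorem. It would be interesting to know whether the factor $d^{1/4}$ in Theorem 4 is optimal.

## References

[ACFS02] P. Auer, N. Cesa-Bianchi, Y. Freund, R. Schapire. The nonstochastic multiarmed bandit problem. *SIAM J. Comput.*, 2002.

[CLWZ23] Y. Cai, H. Luo, C.-Y. Wei, W. Zheng. Uncoupled and convergent learning in two-player zero-sum Markov games with bandit feedback. *NeurIPS*, 2023.

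[CLWZ25] Y. Cai, H. Luo, C.-Y. Wei, W. Zheng. From average-iterate to last-iterate convergence in games: A reduction and its applications. *NeurIPS*, 2025. arXiv:2506.03464.

[Cut19] A. Cutkosky. Anytime online-to-batch, optimism and acceleration. *ICML*, 2019.

[FMK+25] C. Fiegel, P. Ménard, T. Kozuno, M. Valko, V. Perchet. The harder path: Last iterate convergence for uncoupled learning in zero-sum games with bandit feedback. *ICML*, 2025.

[FMK+26] C. Fiegel, P. Ménard, T. Kozuno, M. Valko, V. Perchet. Optimal last-iterate convergence in matrix games with bandit feedback using the log-barrier. arXiv:2604.15242, 2026.

[FS99] Y. Freund, R. Schapire. Adaptive game playing using multiplicative weights. *Games Econ. Behav.*, 1999.

[GRRS25] Y. Gao, A. Rodomanov, J. Rack, S. Stich. Composite optimization with error feedback: the dual averaging approach. arXiv:2510.03507, 2025.

[MPP18] P. Mertikopoulos, C. Papadimitriou, G. Piliouras. Cycles in adversarial regularized learning. *SODA*, 2018.

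[MZJ+26] A. Maiti, C. J. Zhang, K. Jamieson, J. Morgenstern, I. Panageas, L. Ratliff. Efficient uncoupled learning dynamics with $\tilde O(T^{-1/4})$ last-iterate convergence in bilinear saddle-point problems over convex sets under bandit feedback. arXiv:2602.21436, 2026.

[RS13] A. Rakhlin, K. Sridharan. Optimization, learning, and games with predictable sequences. *NeurIPS*, 2013.

[SALS15] V. Syrgkanis, A. Agarwal, H. Luo, R. Schapire. Fast convergence of regularized learning in games. *NeurIPS*, 2015.

[Zha26] Y. Zhang. Fast last-iterate convergence in zero-sum Markov games with bandit feedback. arXiv:2610.05968, 2026.

## A Proof of Lemma 1

In this proof, write $x^{T+1}$ for $y$. Let $H(x)=-\langle x,\log x\rangle$ and $K_t=\sum_i\mathrm{KL}(x_i^{t+1}\|x_i^t)$. Within each block, $\eta z^t$ and $\log x^t$ differ by a constant. So for $t\le T$,
$$\eta\langle x^{t+1}-x^t,z^t\rangle=H(x^t)-H(x^{t+1})-K_t .$$
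Therefore
$$\langle x^{t+1},G^t\rangle-\langle x^t,G^{t-1}\rangle=\langle x^t,G^t-G^{t-1}\rangle+\langle x^{t+1}-x^t,G^t-z^t\rangle+\frac{H(x^t)-H(x^{t+1})-K_t}\eta .$$
Summing over $t$, and using $H(x^1)=D$ and $H(y)\ge0$, gives
$$\langle y,G^T\rangle\le\frac D\eta+\sum_{t=1}^T\Big(\langle x^t,G^t-G^{t-1}\rangle+\langle x^{t+1}-x^t,G^t-z^t\rangle-\frac{K_t}\eta\Big). \tag{6}$$
Pinsker's inequality, $\mathrm{KL}(q'\|q)\ge\frac12\|q'-q\|_1^2$, gives $K_t\ge\frac12\|x^{t+1}-x^t\|^2$. By AM–GM, the last two terms of each summand then total at most
$$\eta\|G^t-z^t\|_*^2-\frac1{4\eta}\|x^{t+1}-x^t\|^2 .$$
Drop the final negative term and shift the index of the others, using $x^0=x^1$. ∎

## B Proof of Lemma 2

Fix $t,i,a$ and condition on the earlier epochs. Let $q=p_i^t[a]$ and $\varepsilon^2=5\ell_t/(B_tq)$. The error is never more than $2$, so assume $\varepsilon<2$.

Condition also on player $i$'s own actions in epoch $t$, and suppose that $a$ occurs $N$ times. The opponents draw independently of her, so the $N$ corresponding utilities are i.i.d. in $[-1,1]$ with mean $F_i(p^t)[a]$. By Hoeffding's inequality, their average misses this mean by more than $\varepsilon$ with probability at most $2e^{-N\varepsilon^2/2}$. This bound is trivially valid for $N=0$ too.

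Now $N$ is binomial with parameters $(B_t,q)$, and $1-e^{-s}\ge2s/5$ on $[0,2]$ by concavity. So the failure probability is at most
$$2\,\mathbb E\,e^{-N\varepsilon^2/2}=2\big(1-q(1-e^{-\varepsilon^2/2})\big)^{B_t}\le2e^{-B_tq\varepsilon^2/5}=\frac\delta{2t^2}.$$
A union bound over $t,i,a$ finishes the proof. ∎

## C Proof of Theorem 4

We keep the notation of Theorem 3 and the relations (3)–(5), which do not depend on $B_t$. Operations and inequalities on vectors are entrywise. Let $W^t=tp^t=\sum_{s\le t}w^s$, so that $W^t\ge W^1\ge1/d$. On the event of Lemma 2,
$$(\xi^t)^2\le\frac1{dW^t}\le1. \tag{7}$$
Let $\nu^t=\xi^{t-2}-2\xi^{t-1}$, with $\xi^{-1}=\xi^0=0$. In (6), split $G^t-z^t$ into $G^t-z^t-\nu^t$ and $\nu^t$, and assign half of $K_t$ to each part.

**The noise-free part.** By Pinsker's inequality and AM–GM, its contribution in epoch $t$ is at most
$$2\eta\|G^t-z^t-\nu^t\|_*^2-\frac1{8\eta}\|x^{t+1}-x^t\|^2 .$$
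We have $\|e^t-\nu^t\|_\infty\le6/t$ and $32\eta^2(n-1)^2\le1$. By (5), (2), and the index shift of Appendix A, these contributions total at most $\sum_t144n\eta/t^2=O(n)$.

**The noise.** We use a standard inequality from the analysis of exponential weights (cf. [ACFS02]). For distributions $q>0$ and $q'$, and $\|v\|_\infty\le1$, Jensen's inequality and $e^v\le1+v+v^2$ give
$$\langle q',v\rangle-\mathrm{KL}(q'\|q)\le\log\langle q,e^v\rangle\le\langle q,v\rangle+\langle q,v^2\rangle .$$
Apply this in each block with $v=2\eta\nu_i^t$, which is allowed because $\|\nu^t\|_\infty\le3$. We obtain
$$\langle x^{t+1}-x^t,\nu^t\rangle-\frac{K_t}{2\eta}\le2\eta\langle x^t,(\nu^t)^2\rangle\le12\eta\,\big\langle x^t,(\xi^{t-1})^2+(\xi^{t-2})^2\big\rangle .$$

Next, $\hat u^t=F(w^t)+\xi^t-\xi^{t-1}$ has entries of size at most $3$. So each score moves by at most $9$ per epoch, and each proposed probability grows by a factor of at most $e^{18\eta}\le e^{3/2}$. Also $w^s\ge x^s/2$ for all $s\ge1$. Hence $x^t\le2e^3w^s$ whenever $t\le T$, $s\in\{t-1,t-2\}$, and $s\ge1$. By (7), the noise contributes at most
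$$\frac{48e^3\eta}{d}\sum_{i,a}\sum_{s=1}^T\frac{w_i^s[a]}{W_i^s[a]}\le\frac{48e^3\eta}{d}\sum_{i,a}\Big(1+\log\frac{W_i^T[a]}{W_i^1[a]}\Big)\le48e^3\eta\,n\log(edT).$$

As before, $\langle x^t,G^t-G^{t-1}\rangle\le2n/t$. Thus (6) and (1) give
$$T\cdot\mathrm{TGap}(p^T)=O\Big(\frac{n\log d}\eta+n\log T\Big).$$
A round $k$ in epoch $T$ satisfies $T\le k\le TB_T\le6d\,T^4\ell_k$, and the theorem follows. ∎
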